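# A simpler proof of the uniform approximations for modulated stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We simplify the proof of the uniform approximation theorem of Zhao and Li for modulated stationary processes. The argument consists of two algebraic identities and one equality in law, and it uses no maximal or moment inequality. The same steps give short proofs of their self-normalized central limit theorem, wild bootstrap theorem and cumulative sum approximation, under a single condition on the scales. In particular, the bootstrap theorem needs neither a Berry–Esseen bound nor third moments of the multipliers. A further short argument sharpens the approximation of the sample variance.

## 1. Introduction

Many time series keep a stable level while the size of their fluctuations changes. A simple description of such data is the modulated stationary process (Adak [1])

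$$X_i=\mu+\sigma_ie_i,\qquad i=1,\ldots,n,\tag{1.1}$$

where $\{e_i\}$ is a centered stationary sequence and the scales $\sigma_i>0$ are deterministic and unknown. Zhao and Li [12] developed inference for (1.1) without estimating the scales. Their theory rests on Theorem 2.1 of [12], which approximates the partial sums and sample variances uniformly in time. Our purpose is to prove that theorem, in full, by simpler means.

First, we treat the theorem itself. The only earlier proof known to us is the one in [12]. It compares the variation of the scales over $[1,j]$ with that over $[1,n]$, sums by parts, reverses the summation for the Gaussian term, and applies Kolmogorov's maximal inequality. We replace the first three steps by one identity whose coefficients do not depend on $j$. The maximal inequality is then unnecessary: in law, the Gaussian sums are a constant multiple of one Brownian path sampled in $[0,1]$, and a continuous path is bounded there. The original proof is already short, so the saving on this theorem is modest. We keep its comparison with Brownian sums and its decomposition of the sample variance.

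Both devices are classical. Our identity is a form of Abel summation, which Wu and Zhao [11] also combined with a strong invariance principle. Brownian motion run on the clock of the accumulated variance appears as a limit process in Cavaliere [4] and Pešta and Wendler [7]. Heinrichs [5] uses the resulting identity in law for the supremum. Here the time change is applied exactly, at each sample size.

Second, we simplify the passage to inference, where the saving is larger. The three-term condition imposed in [12] turns out to be equivalent to its first term. For the wild bootstrap of Wu [9] and Liu [6], the proof in [12] invokes the Berry–Esseen bound for Student's statistic of Bentkus, Bloznelis and Götze [2]. We need only Lindeberg's theorem, and two hypotheses disappear. For other self-normalized bootstrap procedures under changing variances, see Rho and Shao [8] and [7].

Third, we show that the variance approximation holds without trimming the initial observations, and that two of its four error terms can be deleted. None of the other proofs depends on this refinement.

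Section 2 states the results and the Appendix proves them. No result of [12] is assumed.

## 2. Main results

For $w=(w_1,\ldots,w_n)\in\mathbb R^n$, write

$$\|w\|=\Big(\sum_{i=1}^nw_i^2\Big)^{1/2},\qquad v(w)=|w_n|+\sum_{i=2}^n|w_i-w_{i-1}|.$$

We write $j\wedge k=\min(j,k)$, and $\overset{d}{=}$ denotes equality in law. The scales may depend on $n$.

### 2.1. Uniform approximations for sums and sample variances

Normalize so that $E(e_i)=0$ and $E(e_i^2)=1$. Let $S_k=\sum_{i\le k}e_i$ and $S_k^*=\sum_{i\le k}(e_i^2-1)$, and let $\tau^2>0$ and $\tau^{*2}$ be the corresponding long-run variances. The hypothesis is that of [12]; Wu [10] gives sufficient conditions for it.

**Assumption 2.1.** For some standard Brownian motions $B$ and $B^*$,

$$\eta_n:=\max_{k\le n}|S_k-\tau B_k|=o_{\rm a.s.}(\Delta_n),\qquad \max_{k\le n}|S^*_k-\tau^*B^*_k|=o_{\rm a.s.}(\Delta_n).\tag{2.1}$$

The two approximations may be realized on different probability spaces, each carrying a copy of $\{e_i\}$. With $\underline X_j=j^{-1}\sum_{i\le j}X_i$, define

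$$F_j=j(\underline X_j-\mu)=\sum_{i\le j}\sigma_ie_i,\qquad G_j=\sum_{i\le j}\sigma_i(B_i-B_{i-1}),\qquad \underline V_j^2=\sum_{i\le j}(X_i-\underline X_j)^2.$$

The scales enter through

$$r_n=v(\sigma_1,\ldots,\sigma_n),\quad r_n^*=v(\sigma_1^2,\ldots,\sigma_n^2),\quad \Sigma_j^2=\sum_{i\le j}\sigma_i^2,\quad \Sigma_n^{*2}=\Big(\sum_{i\le n}\sigma_i^4\Big)^{1/2}.$$

**Theorem 2.1** (Zhao and Li [12], Theorem 2.1). *Under Assumption 2.1, for every $c\in(0,1]$,*

$$\max_{cn\le j\le n}|F_j-\tau G_j|=O_{\rm a.s.}(r_n\Delta_n),\tag{2.2}$$

$$\max_{cn\le j\le n}|\underline V_j^2-\Sigma_j^2|=O_{\rm p}\{(r_n^2\Delta_n^2+\Sigma_n^2)/n+\Sigma_n^{*2}+r_n^*\Delta_n\}.\tag{2.3}$$

For (2.2), the proof gives the pathwise bound $r_n\eta_n$ over all $1\le j\le n$. The next result refines (2.3).

**Proposition 2.1.** *Under Assumption 2.1, with $\{e_i\}$ strictly stationary,*

$$\max_{1\le j\le n}|\underline V_j^2-\Sigma_j^2|=O_{\rm p}(\Sigma_n^{*2}+r_n^*\Delta_n).$$

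**Example 2.1.** Take $\Delta_n=n^{1/4}\log n$. Let $\sigma_i=1$ for $i\le n/2$, and let $\sigma_i$ alternate between $n^{-1/4}$ and $2n^{-1/4}$ afterwards. Then $r_n$, $r_n^*$ and $\Sigma_n^2$ have orders $n^{3/4}$, $n^{1/2}$ and $n$. The bound (2.3) has order $n\log^2n$, which exceeds $\Sigma_n^2$. Proposition 2.1 gives $n^{3/4}\log n$, and hence $\underline V_n^2/\Sigma_n^2\to1$ in probability.

### 2.2. Central limit theorem under a single condition

In the rest of Section 2 we take $\Delta_n\ge1$ for large $n$. This includes the rate $n^{1/4}\log n$ adopted in [12] for the results below. The condition used there is $\delta_n\to0$, where

$$\delta_n=\rho_n+(r_n^*\Delta_n+\Sigma_n^{*2})/\Sigma_n^2,\qquad \rho_n=r_n\Delta_n/\Sigma_n.$$

**Proposition 2.2.** *We have $\rho_n\le\delta_n\le4\rho_n$. If Assumption 2.1 holds and $\rho_n\to0$, then*

$$n(\underline X_n-\mu)/\underline V_n\Rightarrow N(0,\tau^2).$$

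This recovers Proposition 2.2 of [12] and shows that only $\rho_n\to0$ has to be checked.

### 2.3. Wild bootstrap with two moments

Let $\alpha_1,\alpha_2,\ldots$ be i.i.d. with mean zero and variance one, independent of $\{e_i\}$. Put $\xi_i=\sigma_ie_i\alpha_i$ and $\bar\xi=n^{-1}\sum_{i\le n}\xi_i$, and define

$$H_n=\frac{\sum_{i\le n}\sigma_ie_i}{(\sum_{i\le n}\sigma_i^2e_i^2)^{1/2}},\qquad H_n^*=\frac{\sum_{i\le n}\xi_i}{\{\sum_{i\le n}(\xi_i-\bar\xi)^2\}^{1/2}}.$$

Write $P^*$ and $E^*$ for probability and expectation given $\{e_i\}$.

**Theorem 2.2.** *Let Assumption 2.1 hold, let $\rho_n\to0$, and let $\hat\tau\to\tau$ in probability. Then*

$$\sup_{x\in\mathbb R}|P^*(H_n^*\le x)-P(H_n/\hat\tau\le x)|\to0\quad\text{in probability}.$$

Theorem 2.2 of [12] reaches this conclusion under the additional hypotheses $E|\alpha_1|^3<\infty$ and $(\sum_i\sigma_i^3)^2/\Sigma_n^6\to0$.

### 2.4. Change point analysis: The CUSUM approximation

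Fix $c\in(0,1/2)$. For $cn\le j\le(1-c)n$, put $p=j/n$, and let $\overline V_j^2$ be the sum of squared deviations of $X_{j+1},\ldots,X_n$ from their average. The self-normalized cumulative sum (CUSUM) process and its Gaussian counterpart are

$$T_n(j)=\frac{\sum_{i\le j}X_i-p\sum_{i\le n}X_i}{\{(1-p)^2\underline V_j^2+p^2\overline V_j^2\}^{1/2}},\qquad \widetilde T_n(j)=\frac{G_j-pG_n}{q_j},$$

where $q_j^2=(1-p)^2\Sigma_j^2+p^2(\Sigma_n^2-\Sigma_j^2)$.

**Theorem 2.3.** *In model (1.1), let Assumption 2.1 hold and let $\rho_n\to0$. Then*

$$\max_{cn\le j\le(1-c)n}|T_n(j)-\tau\widetilde T_n(j)|=O_{\rm p}(\rho_n).$$

By Proposition 2.2, this is equivalent to Theorem 2.3 of [12].

## Appendix: Proofs

**Proof of Theorem 2.1.** Let $w\in\mathbb R^n$ be nonzero and set $w_{n+1}=0$. Substituting $w_i=\sum_{k=i}^n(w_k-w_{k+1})$ gives, for every $j\le n$,

$$\sum_{i\le j}w_i\{e_i-\tau(B_i-B_{i-1})\}=\sum_{k=1}^n(w_k-w_{k+1})(S_{j\wedge k}-\tau B_{j\wedge k}).\tag{A.1}$$

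The right side is at most $v(w)\eta_n$ in absolute value. Taking $w_i=\sigma_i$ proves (2.2).

With $t_j=\sum_{i\le j}w_i^2/\|w\|^2\in[0,1]$,

$$\Big(\sum_{i\le j}w_i(B_i-B_{i-1})\Big)_{j\le n}\overset{d}{=}\big(\|w\|B_{t_j}\big)_{j\le n},\tag{A.2}$$

because both sides have independent $N(0,w_j^2)$ increments. By continuity, $\sup_{0\le t\le1}|B_t|$ is finite. Thus (A.1) and (A.2) give $\max_{j\le n}|\sum_{i\le j}w_ie_i|=O_{\rm p}\{\|w\|+v(w)\Delta_n\}$.

Only (2.1) was used, so this bound also holds with $e_i^2-1$ in place of $e_i$. Writing $W_j=\sum_{i\le j}\sigma_i^2(e_i^2-1)$, we obtain

$$\max_{j\le n}|F_j|=O_{\rm p}(\Sigma_n+r_n\Delta_n),\qquad \max_{j\le n}|W_j|=O_{\rm p}(\Sigma_n^{*2}+r_n^*\Delta_n).\tag{A.3}$$

These statements involve only the law of $\{e_i\}$, so they hold on either probability space. Since $j\ge cn$, (2.3) now follows from

$$\underline V_j^2-\Sigma_j^2=W_j-F_j^2/j.\tag{A.4}$$

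∎

**Proof of Proposition 2.1.** Put $d_i=e_i-\tau(B_i-B_{i-1})$ and $R_j=\sum_{i\le j}\sigma_id_i$, so that $F_j=\tau G_j+R_j$. By (A.3) and (A.4), it suffices to bound $G_j^2/j$ and $R_j^2/j$.

Let $a^2=\Sigma_n^{*2}$ and $s_j=\Sigma_j^2/a^2$. As in (A.2), $(G_j)_{j\le n}\overset{d}{=}(aB_{s_j})_{j\le n}$. The Cauchy–Schwarz inequality gives $s_j\le\sqrt j$. Since $B$ is continuous and $B_s/s\to0$ almost surely as $s\to\infty$, the variable $K=\sup_{s\ge0}|B_s|/\max(1,s)$ is finite. Now $B_{s_j}^2\le K^2j$ for all $j$, so $\max_{j\le n}G_j^2/j=O_{\rm p}(\Sigma_n^{*2})$.

For $R_j$ we split the weights at a level and optimize, as is usual in real interpolation. For $m>0$, write $\sigma_i=\min(\sigma_i,m)+w_i$ with $w_i=(\sigma_i-m)_+$. The function $x\mapsto(\sqrt x-m)_+$ vanishes at zero and has Lipschitz constant $1/(2m)$, so $v(w)\le r_n^*/(2m)$. With $A_j=\sum_{i\le j}|d_i|$, (A.1) gives

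$$|R_j|\le mA_j+r_n^*\eta_n/(2m).$$

This holds pathwise for every $m>0$, and minimizing over $m$ yields $R_j^2\le2A_jr_n^*\eta_n$.

By Birkhoff's ergodic theorem, the averages of an integrable strictly stationary sequence converge almost surely. Applying this separately to $|e_i|$ and $|B_i-B_{i-1}|$ shows that $\sup_jA_j/j<\infty$ almost surely. Hence $\max_{j\le n}R_j^2/j=O_{\rm p}(r_n^*\Delta_n)$. ∎

**Proof of Proposition 2.2.** Let $\bar\sigma=\max_{i\le n}\sigma_i$. Directly from the definitions,

$$\bar\sigma\le r_n,\qquad r_n^*\le2\bar\sigma r_n\le2\Sigma_nr_n,\qquad \Sigma_n^{*2}\le\bar\sigma\Sigma_n\le r_n\Sigma_n.$$

As $\Delta_n\ge1$, these give $\rho_n\le\delta_n\le4\rho_n$, and also $n^{-1/2}\le\bar\sigma/\Sigma_n\le\rho_n$. When $\rho_n\to0$, (A.1)–(A.3) therefore imply, uniformly in $j\le n$,

$$F_j-\tau G_j=O_{\rm p}(\rho_n\Sigma_n),\qquad |F_j|+|G_j|=O_{\rm p}(\Sigma_n),\qquad W_j=O_{\rm p}(\rho_n\Sigma_n^2).\tag{A.5}$$

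Since $G_n/\Sigma_n$ is standard normal, $F_n/\Sigma_n\Rightarrow N(0,\tau^2)$. By (A.4) and (A.5), $\underline V_n/\Sigma_n\to1$ in probability. Slutsky's theorem completes the proof. ∎

**Proof of Theorem 2.2.** Let $Q_n=\sum_{i\le n}\sigma_i^2e_i^2=\Sigma_n^2+W_n$. By (A.5), $Q_n/\Sigma_n^2\to1$ in probability, so $H_n/\hat\tau=F_n/(\hat\tau\sqrt{Q_n})\Rightarrow N(0,1)$.

On the event $Q_n>0$, whose probability tends to one, put $u_i=\sigma_ie_i/\sqrt{Q_n}$ and $U_n=\sum_iu_i\alpha_i$. Then $\sum_iu_i^2=1$ and

$$H_n^*=U_n\Big(\sum_iu_i^2\alpha_i^2-U_n^2/n\Big)^{-1/2}.$$

With $W_0=0$, we have $\sigma_i^2e_i^2=\sigma_i^2+W_i-W_{i-1}$. Hence (A.5) and $\bar\sigma\le\rho_n\Sigma_n$ show that $m_n=\max_i|u_i|\to0$ in probability.

Every subsequence has a further subsequence along which, almost surely, $Q_n/\Sigma_n^2\to1$ and $m_n\to0$. Fix such a realization of $\{e_i\}$. The terms $u_i\alpha_i$ are independent and centered under $P^*$, with total variance one. For every $\epsilon>0$,

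$$\sum_iE^*\big(u_i^2\alpha_i^2\mathbf 1_{|u_i\alpha_i|>\epsilon}\big)\le E\big(\alpha_1^2\mathbf 1_{|\alpha_1|>\epsilon/m_n}\big)\to0.$$

These are the hypotheses of Lindeberg's theorem ([3], Theorem 27.2), so $U_n\Rightarrow N(0,1)$ under $P^*$.

Next split $\alpha_i^2$ according to whether $|\alpha_i|\le L$. Bounding the first part by its standard deviation and the second by its mean gives

$$E^*\Big|\sum_iu_i^2\alpha_i^2-1\Big|\le L^2m_n+2E\big(\alpha_1^2\mathbf 1_{|\alpha_1|>L}\big).$$

Letting $n\to\infty$ and then $L\to\infty$ shows that $\sum_iu_i^2\alpha_i^2\to1$ in $P^*$-probability. Thus $H_n^*\Rightarrow N(0,1)$ under $P^*$ along the subsequence.

Both distribution functions in the theorem converge uniformly, because the normal distribution function is continuous. The initial subsequence was arbitrary, so the convergence holds in probability. ∎

**Proof of Theorem 2.3.** All estimates are uniform over $cn\le j\le(1-c)n$, where $q_j\ge c\Sigma_n$. The analogue of (A.4) for the last $n-j$ observations is

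$$\overline V_j^2-(\Sigma_n^2-\Sigma_j^2)=W_n-W_j-(F_n-F_j)^2/(n-j).$$

By (A.5) and $1/n\le\rho_n$, both this expression and (A.4) are $O_{\rm p}(\rho_n\Sigma_n^2)$. So the denominator of $T_n(j)$ is $q_j\{1+O_{\rm p}(\rho_n)\}$. Its numerator is

$$F_j-pF_n=\tau(G_j-pG_n)+O_{\rm p}(\rho_n\Sigma_n).$$

Since $\max_j|\widetilde T_n(j)|=O_{\rm p}(1)$ by (A.5), dividing gives the result. ∎
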